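# Vortex Ground States, Wall-Crossing, and Particle-Vortex Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiberg-like dualities of 3d $\mathcal N=2$ gauge theories act on the quantum mechanics of vortices by wall-crossing. The known wall-crossing formulas concern Witten indices, in which bosonic and fermionic states cancel. We determine the spaces of ground states themselves, degree by degree. The result covers linear quivers of any length with increasing ranks, all vortex numbers, all chambers, and all Chern-Simons levels in the Aharony range. In each chamber the ground states form one fixed space of gauge-invariant polynomials, tensored with bosonic Fock spaces which can be read off from the 1d FI parameters. For SQCD this lifts the identity of Hwang, Yi and Yoshida to an isomorphism of state spaces. For longer quivers we find exactly the walls at which such a lift exists. At the other walls the index formula holds only because pairs of states cancel.

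## 1 Introduction

An equality of supersymmetric partition functions is among the sharpest available tests of a duality, but it compares only signed counts of states. Two theories can pass the test while their spectra differ by any number of boson-fermion pairs. When a duality is said to exchange one kind of state for another, an index alone cannot confirm the statement.

Particle-vortex duality is such a statement. Hwang, Yi and Yoshida [1] observed that the two sides of an Aharony duality [2,3] share a single 1d quiver for their vortices, and differ in the sign of a 1d FI parameter. For SQCD they proved that the jump of the vortex index equals the determinant of the singlets $V_\pm$ of the dual theory. For $\mathcal N=2$ quivers they tested two-node examples and left the general case open. They interpreted the jump as the replacement of vortex states by elementary particles.

The index identity has since been studied in depth. Ohkawa and Yoshida [5] proved its rational limit geometrically, and Yoshida [6] identified it with the Kajihara transformation. Ohkawa and Shiraishi [7] gave a recursive wall-crossing formula for K-theoretic integrals over general framed quivers, and solved it for one node. These results all concern Euler characteristics or integrals.

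Less is known about the states, which are sheaf cohomology groups of vortex moduli spaces. Bullimore and Ferrari [8] matched such groups for abelian dualities on a Riemann surface. Braverman and Finkelberg [9] proved that the structure sheaf of a Laumon space has no higher cohomology. Tautological bundles on Quot schemes of curves, which are related to one-node quivers, are treated in [10,11], and Toda [12] described the wall-crossing of derived categories for one node.

In this note we compute all the cohomology groups for the $\mathcal N=2$ vortex quivers of [1], in every chamber. The answer is Theorem 1, an ordered product formula for a Poincaré series with nonnegative coefficients. It shows that the states which appear at a wall of SQCD really do form a free Fock space, and it gives their degrees. It also shows something that no index can detect. For two or more nodes there are walls at which the states do not simply gain or lose a Fock space, and Theorem 2 lists these walls.

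The derivation uses two known ideas. One is the weight estimate for the local cohomology of unstable strata, due to Teleman [13] and extended by Halpern-Leistner [14]. The other is the use of an auxiliary flag to break a wall into elementary steps, as in [15,7]; flags of quotients are also used in [11]. The weight estimate alone gives no jump at levels strictly inside the Aharony range. At the boundary levels, where the singlets appear, it gives only long exact sequences. The new step is to impose the stability conditions in an order for which all these sequences split into short ones.

Section 2 reviews the vortex quiver and defines its ground states. Section 3 states and derives the general formula. Section 4 applies it to the Seiberg-like dualities, and section 5 is a summary. Two technical lemmas are proved in appendices A and B.

## 2 Review

### 2.1 3d $\mathcal N=2$ linear quivers and their vortices

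The 3d theory has gauge group $\prod_{l=1}^L U(N_l)$ with Chern-Simons levels $\kappa^{(l)}$. Neighbouring nodes are joined by one bi-fundamental chiral multiplet. The last node has $N_{L+1}$ fundamentals, and node $l$ has $M_l\ge 0$ anti-fundamentals. We set $N_0=0$ and assume
$$r_l\equiv N_l-N_{l-1}\ge 1,\qquad l=1,\dots,L+1 .$$
SQCD is the case $L=1$, with $(N_1,N_2,M_1)=(N_c,N_f,N_a)$.

The quantum mechanics of $\mathbf n=(n_1,\dots,n_L)$ vortices is the handsaw quiver of [1]. Let $V_l,W_l,U_l$ have dimensions $n_l,r_l,M_l$. The complexified gauge group is $G=\prod_l GL(V_l)$. The chiral fields $\Phi=(A,B,I,J)$ span a vector space $R$, with
$$B_l\in q^{-1}\mathrm{End}\,V_l,\quad A_l\in\mathrm{Hom}(V_l,V_{l+1}),\quad I_l\in q^{-\frac12}\mathrm{Hom}(W_l,V_l),\quad J_l\in q^{-\frac12}\mathrm{Hom}(V_l,W_{l+1}).$$
The powers of $q$ record the weights under rotation of the vortex plane. The bi-fundamental fermi multiplets have E-terms
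$$\mu_l=B_{l+1}A_l-A_lB_l+I_{l+1}J_l\ \in\ q^{-1}\mathrm{Hom}(V_l,V_{l+1}),\qquad l<L. \tag{2.1}$$
We write $\mathcal R$ for the target of $\mu$, and $X=\mu^{-1}(0)$.

The Wilson line, the remaining fermi multiplets and the gauge part of the zero-point charge combine into
$$\mathcal E=\bigotimes_l(\det V_l)^{\ell_l}\otimes\Lambda^\bullet(V_l\otimes U_l),\qquad \ell_l=\kappa^{(l)}+\tfrac12(r_{l+1}-r_l-M_l)\in\mathbb Z .$$
The effective levels are
$$k_l^+=\ell_l+r_l,\qquad k_l^-=r_{l+1}-M_l-\ell_l ,$$
that is, $k^\pm_l=\pm\kappa^{(l)}+\frac12(N_{l+1}-N_{l-1}-M_l)$. The *Aharony range* is $k_l^\pm\ge0$ for all $l$.

### 2.2 1d $\mathcal N=2$ GLSMs and their ground states

An *unframed module* is a solution $T=(A,B)$ of (2.1) with $I=J=0$. A map $\Phi\to T$ is a graded linear map that commutes with $A,B$ and kills $\mathrm{im}\,I$. A map $T\to\Phi$ commutes with $A,B$ and lands in $\ker J$.

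By King's criterion [16], the D-term equations with FI parameter $\zeta$ select the open set $X^\zeta\subset X$ on which
$$\zeta\cdot\dim T\le0\ \text{ for unframed quotients},\qquad \zeta\cdot\dim T\ge0\ \text{ for unframed submodules}.$$
The ground states in a Higgs phase are described by sheaf cohomology [4,8]. We take as their definition
$$\mathcal H^i_{\mathbf n}(\zeta)=H^i_G\big(X^\zeta,\mathcal K\otimes\mathcal E\big), \tag{2.2}$$
with algebraic sections. Here $\mathcal K=\Lambda^\bullet\mathcal R^*$ is the Koszul complex of $\mu$, and $\mathcal E$ sits in degree zero. The right side means the equivariant cohomology of any invariant open subset of $R$ that meets $X$ in $X^\zeta$. The choice does not matter, since $\mathcal K$ is exact away from $X$.

These spaces are representations of $G_F=\mathbb C_q^*\times\prod GL(W_l)\times\prod GL(U_l)$. With $n_0=n_{L+1}=0$, put
$$P_{\mathbf n}(\zeta)=\sum_i y^i\,\mathrm{ch}\,\mathcal H^i_{\mathbf n}(\zeta),\qquad \mathcal P(\zeta)=\sum_{\mathbf n}q^{Q(\mathbf n)}P_{\mathbf n}(\zeta)\,w^{\mathbf n},\qquad Q(\mathbf n)=\tfrac12\sum_l n_l(n_l-n_{l+1}).$$
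The flavor part of the zero-point charge is $q^{Q(\mathbf n)}\prod_l\nu_l^{n_l}$, where
$$\nu_l^2=q^{(r_l+r_{l+1})/2}\,\frac{\det W_l}{\det W_{l+1}\det U_l},$$
and we absorb $\nu_l$ into $w_l$. The $U(1)$ Chern-Simons and BF terms of [1] multiply each sector by a monomial and do not affect (2.2). The Witten index is obtained by setting $y=-1$ and reversing the sign of the $U_l$ fugacities.

## 3 Vortex quantum mechanics

### 3.1 Chambers and arcs

Write $\zeta_l=\theta_l-\theta_{l+1}$, with $\theta_1,\dots,\theta_{L+1}$ distinct. For $1\le a<b\le L+1$, the interval $\beta=(a,b)$ denotes the set of nodes $a,\dots,b-1$, and also its indicator dimension vector. Thus $\zeta\cdot\beta=\theta_a-\theta_b$.

Let $T_\beta(x)$ be the unframed module with $\mathbb C$ at each node of $\beta$, $A=1$ and $B=x$. Its nonzero submodules are the $T_{(c,b)}(x)$ with $a\le c<b$. Its nonzero quotients are the $T_{(a,c)}(x)$ with $a<c\le b$.

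Call $(a,b)$ an *arc* if $\theta_c>\max(\theta_a,\theta_b)$ for all $a<c<b$. Its *height* is $\max(\theta_a,\theta_b)$. It is *positive* if $\theta_a>\theta_b$ and *negative* otherwise. Three facts follow from the definition:

- Two arcs are either nested or have no node in common.
- An arc strictly inside another is higher.
- Two distinct arcs of equal height have opposite signs and no node in common.

We order the arcs by decreasing height, breaking ties arbitrarily. To each arc we attach a condition $C_\beta$ on $\Phi\in X$. If $\beta$ is positive, it says that there is no nonzero map $\Phi\to T_\beta(x)$ for any $x$. If $\beta$ is negative, it says that there is no nonzero map $T_\beta(x)\to\Phi$.

For a positive arc put $l=b-1$. Let $D_\beta\subset V_l$ be the smallest $B_l$-invariant subspace containing the images of $A_{l-1}\cdots A_cI_c$ for $a\le c\le l$ and, if $a>1$, of $A_{l-1}\cdots A_{a-1}$. By (2.1), maps $\Phi\to T_\beta(x)$ correspond to functionals on $V_l/D_\beta$ with $B_l$-eigenvalue $x$. Hence $C_\beta$ is the open condition $D_\beta=V_l$.

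The two signs are exchanged by the transposition
$$V_l\to V_{L+1-l}^*,\quad W_c\to W^*_{L+2-c},\quad \theta_c\to\theta_{L+2-c},\quad (A,B,I,J)\to(A^T,B^T,-J^T,I^T), \tag{3.1}$$
which preserves (2.1) and the heights.

**Lemma 1.** *$X^\zeta$ is the set on which $C_\beta$ holds for every arc.*

*Proof.* If $C_\beta$ fails for a positive arc, then $\Phi$ has a quotient $T_{(c,b)}(x)$ with $\theta_c-\theta_b>0$, and is unstable. For the converse we use the following fact.

$(*)$ A nonzero unframed module $T$ with $\zeta\cdot\dim T\ge0$ has a nonzero map to $T_\beta(x)$, for some $x$ and some positive arc $\beta$ inside its support.

To see this, forget $B$. Then $T$ is a direct sum of interval modules, and one summand $(a,b)$ has $\theta_a>\theta_b$. Let $b'\le b$ be the first index after $a$ with $\theta_{b'}<\theta_a$. Then $\beta=(a,b')$ is a positive arc, and $T$ has a nonzero map to its interval module that commutes with $A$. Composition with $B$ acts on the space of such maps, and an eigenvector is the required map.

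A destabilizing quotient therefore violates some $C_\beta$. Submodules and negative arcs are handled by (3.1). ∎

Now fix a positive arc $\beta=(a,b)$. Let $X^<$ be the open set defined by the conditions of all earlier arcs. Let $X^\le$ be the subset on which $C_\beta$ holds as well.

**Lemma 2.** *(i) If $\Phi\in X^<$, every nonzero map $\Phi\to T_\beta(x)$ is onto, and every unframed quotient of $\Phi$ of dimension $\beta$ is some $T_\beta(x)$.*

*(ii) Let $0\to\Phi'\to\Phi\to T_\beta(x)\to0$ be exact, with $\Phi\in X$. Then $D_\beta(\Phi')=D_\beta(\Phi)$, and $\Phi\in X^<$ if and only if $\Phi'\in X^<$.*

*Proof.* (i) A quotient of dimension $\beta$ in which all $A_c$ are nonzero is a $T_\beta(x)$, by (2.1). So if either claim fails, $\Phi$ has an unframed quotient of dimension $(c,b)$ with $a<c<b$. Since $\theta_c>\theta_b$, fact $(*)$ shows that $\Phi$ violates the condition of an arc strictly inside $\beta$. That arc is earlier, a contradiction.

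(ii) The subspace $V'$ underlying $\Phi'$ contains $\mathrm{im}\,I$ and $V_{a-1}$, so $D_\beta$ is unchanged.

Let $\gamma$ be an earlier negative arc. All nonzero quotients of $T_\gamma(x')$ have $\zeta\cdot\dim<0$, and all nonzero submodules of $T_\beta(x)$ have $\zeta\cdot\dim>0$. Every map $T_\gamma(x')\to\Phi$ therefore lands in $\Phi'$.

Let $\gamma=(a',b')$ be an earlier positive arc, so that $\theta_{a'}>\theta_a$. If $\gamma$ has no node in common with $\beta$, then node $a'-1$ is also outside $\beta$, because $a'\ne b$. In this case $C_\gamma$ involves the same data for $\Phi$ and $\Phi'$.

Otherwise $a<a'<b'\le b$. Choose $v\in V_{a'-1}\setminus V'_{a'-1}$ and set $u=A_{b'-2}\cdots A_{a'-1}v$. Then $V_{b'-1}=V'_{b'-1}\oplus\mathbb Cu$. Since $(B-x)v\in V'$, relation (2.1) gives $(B-x)u\in D_\gamma(\Phi')$. Hence $D_\gamma(\Phi)=D_\gamma(\Phi')\oplus\mathbb Cu$, and the two conditions agree. ∎

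### 3.2 Ground states in every chamber

For an interval $\beta$ define
$$k^\pm_\beta=\sum_{l\in\beta}k^\pm_l,\qquad r^+_\beta=\sum_{l\in\beta}r_l,\qquad r^-_\beta=\sum_{l\in\beta}r_{l+1},$$
$$c^+_\beta=\prod_{l\in\beta}\frac{q^{-r_l/2}}{\det W_l},\qquad c^-_\beta=\prod_{l\in\beta}q^{-r_{l+1}/2}\det W_{l+1}\det U_l,\qquad z^\pm_\beta=q^{\frac12}\,y^{\,r^\pm_\beta-1}c^\pm_\beta .$$
Set $\mathcal Z_\beta^\pm=1$ if $k^\pm_\beta>0$. If $k^\pm_\beta=0$, set
$$\mathcal Z^\pm_\beta=\sum_{m\ge0}\frac{(z^\pm_\beta)^m\,w^{m\beta}}{(q;q)_m}=\mathrm{PE}\left[\frac{z^\pm_\beta\, w^\beta}{1-q}\right]. \tag{3.2}$$
This counts the states of a bosonic Fock space. Its one-particle states have vortex charge $\beta$, cohomological degree $r_\beta^\pm-1$, and wave functions in $\mathbb C[x]$.

Series in $w$ are multiplied with the twisted product
$$w^{\mathbf m}*w^{\mathbf n}=q^{\frac12\langle\mathbf m,\mathbf n\rangle}w^{\mathbf m+\mathbf n},\qquad \langle\mathbf m,\mathbf n\rangle=\sum_l m_l(n_{l-1}-n_{l+1}).$$
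For an interval, $\langle(a,b),\mathbf n\rangle=n_{a-1}+n_a-n_{b-1}-n_b$.

**Theorem 1.** *Let $\beta_1,\dots,\beta_s$ be the positive arcs of $\zeta$ and $\gamma_1,\dots,\gamma_t$ the negative arcs, each listed by decreasing height. Assume that all $k^+_{\beta_i}\ge0$ and all $k^-_{\gamma_i}\ge0$. In the Aharony range this holds in every chamber. Then*
$$\boxed{\ \mathcal P(\zeta)=\mathcal Z^+_{\beta_s}*\cdots*\mathcal Z^+_{\beta_1}*\mathcal P(0)*\mathcal Z^-_{\gamma_1}*\cdots*\mathcal Z^-_{\gamma_t}\ } \tag{3.3}$$
*where $\mathcal H_{\mathbf n}(0)=(\mathbb C[X]\otimes\mathcal E)^G$ lies entirely in degree zero.*

The group $G_F$ is reductive, and each $q$-weight space is finite-dimensional. So (3.3) determines every $\mathcal H^i_{\mathbf n}(\zeta)$ as a representation of $G_F$. Ordered products of quantum dilogarithms are familiar in quiver wall-crossing [17]. Here the product has no signs, and its factors count actual states.

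The common factor $\mathcal P(0)$ is explicit. By Lemma 4 below and the Weyl integration formula, $P_{\mathbf n}(0)$ is the constant term in the variables $v_{li}$ of
$$\prod_{l}\left[\frac1{n_l!}\frac{\prod_{i\ne j}(1-v_{li}/v_{lj})}{\prod_{i,j}(1-q\,v_{li}/v_{lj})}\prod_i\frac{v_{li}^{\ell_l}\prod_{u\in U_l}(1+u\,v_{li})}{\prod_{t\in W_l}(1-q^{\frac12}t/v_{li})\prod_{t\in W_{l+1}}(1-q^{\frac12}v_{li}/t)}\right]\prod_{l<L}\prod_{i,j}\frac{1-q\,v_{li}/v_{l+1,j}}{1-v_{li}/v_{l+1,j}} .$$
Here $t$ and $u$ run over flavor fugacities, and every denominator is expanded as a geometric series. This is the one-loop integrand of [1], up to the zero-point factor and the sign of $u$.

### 3.3 Derivation

We start from $X$ and impose the conditions $C_\beta$ one at a time, in the chosen order. It suffices to show that a positive arc multiplies the Poincaré series on the left by $\mathcal Z^+_\beta$.

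The negative arcs then follow from (3.1), together with $\Lambda^\bullet(V\otimes U)\cong\det(V\otimes U)\otimes\Lambda^\bullet(V^*\otimes U^*)$. This map exchanges $k^+$ and $k^-$, preserves $Q$, reverses the sign of $\langle\,,\rangle$, and supplies the factor $\det U_l$ in $c^-_\beta$.

**Adding a flag.** Fix a positive arc $\beta=(a,b)$, and put $l=b-1$ and $n=n_l$. Let $H^<_{\mathbf n}$ and $H^\le_{\mathbf n}$ be the cohomology (2.2) of $X^<$ and $X^\le$.

Choose a complete flag $V_l=F_0\supset F_1\supset\dots\supset F_n=0$. Let $\tilde R\subset R$ be the subspace on which $B_l$ preserves the flag, and let $\tilde G\subset G$ be the stabilizer of the flag. Write $x_j$ for the eigenvalue of $B_l$ on $F_{j-1}/F_j$. Define
$$\tilde X^j=\{\Phi\in\tilde R\cap X^<:\ D_\beta+F_j=V_l\},\qquad \tilde H_{\mathbf n}(j)=H^*_{\tilde G}(\tilde X^j,\mathcal K\otimes\mathcal E),\qquad 0\le j\le n .$$

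The Grothendieck-Springer map $\pi:\tilde{\mathfrak{gl}}_n\to\mathfrak{gl}_n$ satisfies $R\pi_*\mathcal O=\mathcal O\otimes_\Lambda\mathbb C[x_1,\dots,x_n]$, where $\Lambda$ is the ring of symmetric polynomials. This standard fact is Grauert-Riemenschneider vanishing for the crepant resolution of the normal variety $\mathfrak{gl}_n\times_{\mathfrak t/S_n}\mathfrak t$. The projection formula gives
$$\tilde H_{\mathbf n}(0)=H^<_{\mathbf n}\otimes_\Lambda\mathbb C[x_1,\dots,x_n],\qquad \tilde H_{\mathbf n}(n)=H^\le_{\mathbf n}\otimes_\Lambda\mathbb C[x_1,\dots,x_n]. \tag{3.4}$$
The ring $\mathbb C[x_1,\dots,x_n]$ is free over $\Lambda$, with generators of character $(q;q)_n/(1-q)^n$.

Passing from $j-1$ to $j$ removes a single stratum. Its contribution is computed in appendix A.

**Lemma 3.** *For $1\le j\le n$ there is a long exact sequence*
$$\cdots\to \mathcal C^i\to\tilde H^i_{\mathbf n}(j-1)\to\tilde H^i_{\mathbf n}(j)\to \mathcal C^{i+1}\to\cdots \tag{3.5}$$
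*which is $G_F$-equivariant and linear over $\tilde G$-invariant functions. If $k_\beta^+>0$, then $\mathcal C=0$. If $k^+_\beta=0$, then*
$$\mathcal C^i=\tilde H^{\,i-r^+_\beta}_{\mathbf n-\beta}(j-1)\otimes\mathbb C[x]\otimes q^{\,n_{a-1}-j+1}c^+_\beta .$$
*An invariant function acts on $\mathcal C$ through its value on $\Phi'\oplus T_\beta(x)$, where $T_\beta(x)$ occupies the $j$-th step of the flag.*

Sectors with a negative vortex number are understood to be zero. If $k_\beta^+>0$, then (3.4) and (3.5) show that restriction $H^<\to H^\le$ is an isomorphism. Assume from now on that $k^+_\beta=0$.

**Splitting the sequences.** For any arc $\gamma=(a',b')$, with last node $l'=b'-1$, define
$$g_\gamma(z)=\begin{cases}\det(z-B_{a'}),&a'<l',\\ \big(J_{l'}\,\mathrm{adj}(z-B_{l'})\,I_{l'}\big)_{11},&a'=l',\end{cases}\qquad\qquad \rho_\gamma=\det g_\gamma(B_{l'}).$$
Here $\mathrm{adj}$ is the adjugate matrix. The function $\rho_\gamma$ is gauge invariant, and (3.1) preserves it up to sign. For $a'<l'$ it is the resultant of the characteristic polynomials at the two end nodes of $\gamma$.

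We carry the following hypothesis through the induction on arcs.

$(\mathrm H)$ For every arc $\gamma$ not yet imposed, and every $\mathbf n$, multiplication by $\rho_\gamma$ is injective on the cohomology.

The induction starts from the next lemma, proved in appendix B.

**Lemma 4.** *$\mathcal K$ is a resolution of $\mathbb C[X]$. This ring is a domain, and every $\rho_\gamma$ is nonzero in it.*

Suppose that $(\mathrm H)$ holds for $H^<$. We show by induction on $j$, for all $\mathbf n$ at once, that the following functions are injective on $\tilde H_{\mathbf n}(j)$:
$$g_\beta(x_i)\ \text{ for } i>j,\qquad\qquad \rho_\gamma\ \text{ for }\gamma\text{ later than }\beta. \tag{3.6}$$
For $j=0$ this follows from (3.4), since $\rho_\beta=\prod_i g_\beta(x_i)$.

Assume the claim for $j-1$. On $\Phi'\oplus T_\beta(x)$, with primes referring to $\Phi'$, we have
$$g_\beta(z)=(z-x)\,g'_\beta(z),\qquad x_j=x,\qquad x_i=x'_{i-1}\quad(i>j).$$
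So $g_\beta(x_j)$ annihilates $\mathcal C$, while it is injective on $\tilde H_{\mathbf n}(j-1)$. The map $\mathcal C\to\tilde H_{\mathbf n}(j-1)$ must vanish, and (3.5) breaks into
$$0\to\tilde H^i_{\mathbf n}(j-1)\to\tilde H^i_{\mathbf n}(j)\to \mathcal C^{i+1}\to0. \tag{3.7}$$

It remains to check that the functions (3.6) are injective on $\mathcal C$. For $i>j$, the function $g_\beta(x_i)$ acts as $(x'_{i-1}-x)\,g'_\beta(x'_{i-1})$. The first factor is injective because it is monic in $x$ up to sign. The second is injective by the claim for $j-1$.

A later arc $\gamma$ is not contained in $\beta$. If it has one node, that node is outside $\beta$. Otherwise at most one of its two end nodes lies in $\beta$. In either case $\rho_\gamma$ acts as $\pm\rho'_\gamma$ times a monic polynomial in $x$, possibly the constant $1$, and is injective.

This proves the claim for $j$. At $j=n$, equation (3.4) gives $(\mathrm H)$ for $H^\le$.

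**Counting.** Let $\tilde P_{\mathbf n}(j)$, $P^<_{\mathbf n}$ and $P^\le_{\mathbf n}$ be the Poincaré series of these spaces. By (3.7),
$$\tilde P_{\mathbf n}(j)=\tilde P_{\mathbf n}(j-1)+q^{-(j-1)}\,\frac{q^{\,n_{a-1}-\frac12}z^+_\beta}{1-q}\,\tilde P_{\mathbf n-\beta}(j-1).$$
Iterating from $j=0$ to $j=n$ produces the elementary symmetric polynomials
$$e_m(1,q^{-1},\dots,q^{1-n})=q^{-m(n-1)+\frac12m(m-1)}\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}} .$$
Dividing by the flag factors in (3.4), we obtain
$$P^\le_{\mathbf n}=\sum_{m\ge0}q^{\,m(n_{a-1}-n_l)+\frac12m^2}\,\frac{(z^+_\beta)^m}{(q;q)_m}\,P^<_{\mathbf n-m\beta}. \tag{3.8}$$
Finally, with $\mathbf n'=\mathbf n-m\beta$, the definition of $Q$ gives
$$Q(\mathbf n)+m(n_{a-1}-n_l)+\tfrac12m^2=Q(\mathbf n')+\tfrac m2\langle\beta,\mathbf n'\rangle .$$
So (3.8) is left multiplication by $\mathcal Z^+_\beta$. By Lemma 1, imposing all the arcs gives $X^\zeta$, and Theorem 1 is proved. ∎

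## 4 Vortices and Seiberg-like dualities

### 4.1 $\mathcal N=2$ SQCDs

Take $L=1$, $0<N_c<N_f$ and $|\kappa|\le\frac12(N_f-N_a)$. The chambers $\zeta>0$ and $\zeta<0$ describe the vortices of the $U(N_c)$ theory and of its $U(N_f-N_c)$ dual [1]. There is one arc, and the product $*$ is commutative.

Let $\mathcal H(\zeta)$ be the sum over all $n$, with zero-point charges included. Let $\mathcal F^\pm$ be the Fock space counted by $\mathcal Z^\pm$. It is nontrivial exactly when $2\kappa=\mp(N_f-N_a)$, which is when the singlet $V_\pm$ exists. Theorem 1 gives isomorphisms of graded representations
$$\mathcal H(\zeta>0)\cong\mathcal F^+\otimes\mathcal H(0),\qquad \mathcal H(\zeta<0)\cong\mathcal H(0)\otimes\mathcal F^-,$$
and therefore
$$\mathcal H(\zeta>0)\otimes\mathcal F^-\ \cong\ \mathcal F^+\otimes\mathcal H(\zeta<0). \tag{4.1}$$
In particular, cohomology occurs only in degrees $m(N_c-1)$ for $\zeta>0$, and only in degrees $m(N_f-N_c-1)$ for $\zeta<0$. Here $m$ is the number of Fock quanta.

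To compare with [1], let $\tau$ be the axial fugacity. The conventions there correspond to $\det W_1\det W_2=\tau^{N_f}$ and $\det U=(\tau q^{-1/2})^{N_a}$. Restoring $\nu$, the one-particle weights are
$$\nu z^+=y^{N_c-1}\,\tau^{-\frac{N_f+N_a}2}q^{\frac{\Delta}2},\qquad \nu z^-=y^{N_f-N_c-1}\,\tau^{\frac{N_f+N_a}2}q^{1-\frac\Delta2},\qquad \Delta=\tfrac{N_f+N_a}2-N_c+1 .$$
These are the charges of $V_+$ and of the conjugate fermion of $V_-$. In the index, the two weights acquire the signs $(-1)^{N_c+1}$ and $(-1)^{N_f-N_c+N_a+1}$. Then (4.1) becomes
$$Z_{\zeta>0}=Z_{\zeta<0}\,\mathcal Z^+/\mathcal Z^- ,$$
which is the wall-crossing identity of section 4.1 of [1], including its signs.

The two singlets enter differently at the level of states. The modes of $V_+$ add new states. The factor $1/\mathcal Z^-$ counts fermionic modes of $V_-$, and these must cancel a bosonic Fock factor $\mathcal F^-$ already present among the dual vortices. This is what one would expect from the coupling of $V_-$ to the dual monopole operator, although we do not derive the cancellation from that coupling.

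### 4.2 $\mathcal N=2$ linear quivers

Assume the Aharony range. The set of signed arcs changes only when $\theta_a$ and $\theta_b$ cross for an arc $\beta=(a,b)$. Consider a generic point of such a wall. Let $\mathcal P_+$ and $\mathcal P_-$ be the series on the sides $\theta_a>\theta_b$ and $\theta_a<\theta_b$. The analogue of (4.1) would be
$$\mathcal P_+*\mathcal Z^-_\beta=\mathcal Z^+_\beta*\mathcal P_- . \tag{4.2}$$
Let $p$ be the nearest index to the left of $a$ with $\theta_p<\theta_a$. Let $u$ be the nearest index to the right of $b$ with $\theta_u<\theta_b$. Either index may fail to exist, and then the factors that mention it are omitted.

**Theorem 2.** *Equation (4.2) holds for the index at every wall. It holds for the full Poincaré series if and only if neither of the following occurs:*

1. *$u$ exists and $k^+_{(a,u)}=0$;*
2. *$p$ exists and $k^-_{(p,b)}=0$.*

*In case 1, the coefficient of $w^{(a,u)}$ on the right of (4.2) exceeds that on the left by*
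$$(1+y^{-1})\,\frac{z^+_{(a,u)}}{1-q}. \tag{4.3}$$
*In case 2, the coefficient of $w^{(p,b)}$ on the left exceeds that on the right by $(1+y^{-1})z^-_{(p,b)}/(1-q)$.*

*Proof.* Only the arcs of heights $\theta_a$ and $\theta_b$ change at the wall. Suppressing the symbol $*$, Theorem 1 gives
$$\mathcal P_+=\mathcal A\;\mathcal Z^+_{bu}\mathcal Z^+_{ab}\;\mathcal P'\;\mathcal Z^-_{pa}\mathcal Z^-_{pb}\;\mathcal B,\qquad \mathcal P_-=\mathcal A\;\mathcal Z^+_{au}\mathcal Z^+_{bu}\;\mathcal P'\;\mathcal Z^-_{ab}\mathcal Z^-_{pa}\;\mathcal B .$$
Here $\mathcal P'$ contains $\mathcal P(0)$ and the higher arcs, while $\mathcal A$ and $\mathcal B$ contain the lower arcs. A lower arc $\gamma$ has no endpoint in $[a,b]$, so $\langle\beta,\gamma\rangle=0$. Thus $\mathcal Z^\pm_\beta$ commutes with $\mathcal A$ and $\mathcal B$, and (4.2) follows from the two identities
$$\mathcal Z^+_{bu}\mathcal Z^+_{ab}=\mathcal Z^+_{ab}\mathcal Z^+_{au}\mathcal Z^+_{bu},\qquad \mathcal Z^-_{pa}\mathcal Z^-_{pb}\mathcal Z^-_{ab}=\mathcal Z^-_{ab}\mathcal Z^-_{pa}. \tag{4.4}$$

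The levels are nonnegative and additive. Outside case 1, therefore, $\mathcal Z^+_{au}=1$ and at least one of the other two factors equals $1$. The first identity is then trivial.

In case 1 all three factors are present. Put $\mathsf u=z^+_{ab}w^{(a,b)}$ and $\mathsf v=z^+_{bu}w^{(b,u)}$. Then
$$\mathsf v\,\mathsf u=q\,\mathsf u\,\mathsf v,\qquad z^+_{au}w^{(a,u)}=y\,\mathsf u\,\mathsf v .$$
At $y=-1$ the first identity is the pentagon identity [18]
$$e_q(\mathsf v)\,e_q(\mathsf u)=e_q(\mathsf u)\,e_q(-\mathsf u\mathsf v)\,e_q(\mathsf v),\qquad e_q(z)=1/(z;q)_\infty .$$
For general $y$, its right side minus its left side is $(1+y)\,\mathsf u\mathsf v/(1-q)$, plus higher terms containing both $\mathsf u$ and $\mathsf v$.

The second identity in (4.4) behaves in the same way. Its discrepancy lies in sectors with $n_p\ge1$, so it cannot affect the sector $(a,u)$. Likewise the first discrepancy has $n_b\ge1$ and cannot affect the sector $(p,b)$. All other factors have constant term $1$, and the stated coefficients follow. ∎

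The excess (4.3) consists of two towers of states with equal charges in adjacent degrees. It is invisible to the index.

Another consequence of Theorem 1 is a vanishing statement. If all $k^\pm_l>0$, every chamber has the same ground states and no higher cohomology. This includes $\mathcal E=\mathcal O$, for which the case $r_l=1$, $\zeta_l>0$ is the vanishing theorem for Laumon spaces [9].

### 4.3 Two-node examples

For $L=2$ there are five chambers. Numbering them as in [1], Theorem 1 reads:

| Chamber | Range | $\mathcal P(\zeta)$ |
|---|---|---|
| 1 | $\zeta_1>0,\ \zeta_2>0$ | $\mathcal Z^+_{23}*\mathcal Z^+_{12}*\mathcal P(0)$ |
| 2 | $\zeta_1<0,\ \zeta_1+\zeta_2>0$ | $\mathcal Z^+_{13}*\mathcal Z^+_{23}*\mathcal P(0)*\mathcal Z^-_{12}$ |
| 3 | $\zeta_2>0,\ \zeta_1+\zeta_2<0$ | $\mathcal Z^+_{23}*\mathcal P(0)*\mathcal Z^-_{12}*\mathcal Z^-_{13}$ |
| 4 | $\zeta_1<0,\ \zeta_2<0$ | $\mathcal P(0)*\mathcal Z^-_{23}*\mathcal Z^-_{12}$ |
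| 5 | $\zeta_1>0,\ \zeta_2<0$ | $\mathcal Z^+_{12}*\mathcal P(0)*\mathcal Z^-_{23}$ |

The failure of (4.2) can be seen directly. Take $(N_1,N_2,N_3)=(1,2,3)$, $M_l=0$ and $\kappa^{(1)}=\kappa^{(2)}=-1$. Then $k^+_l=0$ and $k_l^-=2$. In the sector $\mathbf n=(1,1)$ we have $\mathcal E=V_1^{-1}V_2^{-1}$, and the E-term is $(B_2-B_1)A+I_2J_1$.

In chamber 1, stability requires $I_1\ne0$ and $(A,I_2)\ne0$. Set $I_1=1$ and solve the E-term equation by $(B_2-B_1,J_1)=c\,(I_2,-A)$. The moduli space is $\mathbb C\times\mathrm{Tot}\big(\mathcal O(-1)^{\oplus2}\to\mathbb P^1\big)$, with base $[A:I_2]$ and fibre coordinates $(c,J_2)$. Here $\mathcal E=\mathcal O(-1)$, so $\mathcal H^1=0$.

In chamber 2, stability requires $(AI_1,I_2)\ne0$ and $(A,J_1)\ne0$. Together with the E-term this forces $A\neq0$, and we set $A=1$. The moduli space is the same variety, now with base $[I_1:I_2]$ and fibre coordinates $(J_1,J_2)$. This time $\mathcal E=\mathcal O(-2)$, so $\mathcal H^1\cong\mathbb C[x]$.

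Both results agree with the table, since $z^+_{13}$ has degree one and $z^+_{12},z^+_{23}$ have degree zero. The index in chamber 1 is that of chamber 2 multiplied by a bosonic Fock factor. Yet chamber 2 has fermionic states in this sector, and chamber 1 has none.

The quivers tested numerically in [1] have $r_2=0$, which Theorem 1 excludes. Lemmas 1–3 do not use $r_l\ge1$. Taking Euler characteristics in (3.5) therefore still gives (3.3) at $y=-1$ when some $r_l$ vanish. For such ranks we claim only this statement about indices.

## 5 Summary

We have computed the ground states of the $\mathcal N=2$ handsaw quantum mechanics in every chamber and every cohomological degree. Each chamber contains the same space of gauge-invariant polynomials. It also contains one bosonic Fock space for each arc whose effective Chern-Simons level vanishes.

For SQCD, this makes the particle-vortex duality of [1] an isomorphism (4.1) of state spaces. For longer quivers the analogous statement holds precisely at the walls described in Theorem 2. At the remaining walls the index formula rests on the pentagon identity, and the state spaces differ from it by cancelling pairs.

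Ground states here mean the algebraic cohomology (2.2), and the isomorphisms are those of graded flavor representations. The interpretation of the chambers as dual 3d theories is taken from [1]. Negative effective levels on an arc, and the individual cohomology groups when two adjacent ranks coincide, are not covered.

## A Local cohomology of a single stratum

We prove Lemma 3. If $\mathbf n-\beta$ has a negative entry, Lemma 2(i) gives $\tilde X^j=\tilde X^{j-1}$, and there is nothing to prove. Assume otherwise.

Choose a basis of $V_l$ with $F_i=\langle e_{i+1},\dots,e_n\rangle$. Split $V=V'\oplus T$, where $T$ has dimension $\beta$, $T_l=\mathbb Ce_j$, and $V'_l$ is spanned by the other basis vectors. Let $\lambda:\mathbb C^*\to\tilde G$ act with weight one on $T$ and trivially on $V'$.

Superscripts $+,0,-$ denote the $\lambda$-weight spaces of $\tilde R$, $\mathcal R$ and $\tilde{\mathfrak g}=\mathrm{Lie}\,\tilde G$. The weight $+1$ components are those mapping $V'$ or $W$ into $T$. Put $Y=\tilde R^0\oplus\tilde R^-$. The stabilizer of $V'$ is $\mathsf P=G^0\ltimes\exp\tilde{\mathfrak g}^-$, where $G^0$ centralizes $\lambda$.

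**The stratum.** Let $\Sigma$ be the scheme of pairs $(\Phi,S)$ with $\Phi\in\tilde R$. Here $S\subset V$ is a graded subspace of codimension $\beta$ that is invariant under $A,B$ and contains $\mathrm{im}\,I$ and $F_j$. The projection $\sigma:\Sigma\to\tilde R$ is proper. The open part of $\Sigma$ on which $S_l\not\supset F_{j-1}$ is the smooth variety $\tilde G\times_{\mathsf P}Y$.

Let $\Phi\in\tilde X^{j-1}$. The space $V_l/(D_\beta+F_j)$ is a quotient of $F_{j-1}/F_j$, so it has dimension at most one. By Lemma 2(i), the fibre $\sigma^{-1}(\Phi)$ is empty if $\Phi\in\tilde X^j$. Otherwise it is a single point, with $S_l=D_\beta+F_j\not\supset F_{j-1}$.

A tangent vector to this fibre is a map $\Phi|_S\to T_\beta(x)$ that kills $F_j$. It also kills $D_\beta(\Phi|_S)=D_\beta$, hence all of $S_l$, and so it is zero. The fibre is therefore reduced.

A proper map is a closed embedding over the open set where its fibres have length at most one. So there is an open set $\Omega\subset\tilde R$, invariant under $\tilde G\times G_F$, with the following properties:

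- $\Omega\cap X=\tilde X^{j-1}$.
- Over $\Omega$, the map $\sigma$ is a closed embedding with smooth image $\mathcal S=\tilde G\times_{\mathsf P}(Y\cap\Omega)$.
- $\mathcal S\cap X=\tilde X^{j-1}\setminus\tilde X^j$.

The normal bundle of $\mathcal S$ is $\mathcal N=\mathrm{coker}(\tilde{\mathfrak g}/\mathrm{Lie}\,\mathsf P\to\tilde R/Y)$, of rank $d=\dim\tilde R^+-\dim\tilde{\mathfrak g}^+$.

Sequence (3.5) is the local cohomology sequence of $\mathcal S\subset\Omega$. The local cohomology sheaf of $\mathcal O$ lies in degree $d$. Its filtration by order of pole has graded pieces $\mathrm{Sym}^m\mathcal N\otimes\det\mathcal N$, $m\ge0$. We must therefore compute
$$H^{*-d}_{\mathsf P}\big(Y\cap\Omega,\ \mathcal K\otimes\mathcal E\otimes\mathrm{Sym}^m\mathcal N\otimes\det\mathcal N\big). \tag{A.1}$$

**The fixed locus.** Put $\Omega^0=\Omega\cap\tilde R^0$. The flag induced on $V'_l$ has $F'_{j-1}=F_j$. For $\Phi\in Y\cap X$, the condition $D_\beta+F_{j-1}=V_l$ is equivalent to $D_\beta+F_j=V'_l$. Together with Lemma 2, this gives
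$$\Omega^0\cap X=\tilde X^{j-1}_{\mathbf n-\beta}\times\{T\cong T_\beta(x)\text{ for some }x\}. \tag{A.2}$$
It also shows that a point of $Y\cap X$ lies in $\Omega$ if and only if its projection to $\tilde R^0$ does.

Since $\Omega$ is open and $\lambda$-invariant, it contains $\Omega^0\times\tilde R^-$. This subset has the same intersection with $X$ as $Y\cap\Omega$. Because $\mathcal K$ is exact away from $X$, we may use it in place of $Y\cap\Omega$ in (A.1).

**The weights.** Push forward to $\Omega^0$, and compute the cohomology of $\exp\tilde{\mathfrak g}^-$ with its Chevalley-Eilenberg complex. The subgroup $\lambda$ is central in $G^0$ and acts trivially on $\Omega^0$, so only $\lambda$-weight zero contributes. The factors have the following lowest weights.

| Factor | Lowest weight | Part of lowest weight |
|---|---|---|
| $\mathrm{Sym}(\tilde R^-)^*\otimes\Lambda^\bullet(\tilde{\mathfrak g}^-)^*$ | $0$ | $\mathbb C$ |
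| $\mathrm{Sym}^m\mathcal N\otimes\det\mathcal N$ | $m+d$ | all of it |
| $\mathcal E$ | $\sum_{c\in\beta}\ell_c$ | $\mathcal E_{\mathbf n-\beta}\otimes\bigotimes_{c\in\beta}T_c^{\ell_c}$ |
| $\mathcal K$ | $-\dim\mathcal R^+$ | $\det(\mathcal R^+)^*\otimes\Lambda^\bullet(\mathcal R^0)^*$, shifted down in degree by $\dim\mathcal R^+$ |

In $\tilde R^+-\tilde{\mathfrak g}^+-\mathcal R^+$, the components of $B$ cancel against $\tilde{\mathfrak g}^+$ up to powers of $q$. The components of $A$ cancel against $\mathcal R^+$ in the same way. Only those of $I$ remain, so $d-\dim\mathcal R^+=r^+_\beta$.

The lowest total weight is thus $m+k^+_\beta$. If $k^+_\beta>0$, all the groups (A.1) vanish. If $k_\beta^+=0$, only $m=0$ and the last column of the table survive, with a total degree shift of $r^+_\beta$.

It remains to find the character. Write $\mathbf n'=\mathbf n-\beta$. The $B$ components give $q^{-n'_c}$ for $a\le c<l$, and $q^{-(j-1)}$ at node $l$. The $A$ components give $q^{n'_{c-1}}$ for $a\le c\le l$. Including $I$, we find
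$$\det\mathcal N\otimes\det(\mathcal R^+)^*=q^{\,n_{a-1}-j+1}\,c^+_\beta\otimes\bigotimes_{c\in\beta}T_c^{\,r_c}.$$

The complex $\Lambda^\bullet(\mathcal R^0)^*$ is the product of the Koszul complexes for $\Phi'$ and for $T$. By (A.2) the cohomology factorizes, and the factor for $\Phi'$ is $\tilde H_{\mathbf n-\beta}(j-1)$.

On $T$ all the $A_c$ are invertible. They identify the lines $T_c$, and the equations $(B_{c+1}-B_c)A_c=0$ set all $B_c$ equal to a single $x$. The line bundle $\bigotimes_c T_c^{r_c+\ell_c}$ becomes trivial because $k^+_\beta=0$. So the factor for $T$ is $\mathbb C[x]$.

This is the stated form of $\mathcal C$. An invariant function preserves the filtration by order of pole, and its restriction to $Y$ is pulled back from $\tilde R^0$. It therefore acts as stated. ∎

## B The E-term equations

We prove Lemma 4. For $r_l=1$ the dimension estimate below is due to Finkelberg and Rybnikov [19]. We include a proof for all $r_l\ge1$.

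We claim that the components of $\mu$, together with the non-leading coefficients of the polynomials $\det(z-B_l)$, form a regular sequence in $\mathbb C[R]$. They are homogeneous. It suffices to show that the locus on which $\mu=0$ and all $B_l$ are nilpotent has codimension at least $\dim\mathcal R+\sum_l n_l$.

Fix the Jordan types, and let $p^{(l)}$ be the transposed partition of the type of $B_l$. The orbit of $B_l$ has codimension $\sum_i(p^{(l)}_i)^2$. For fixed $B$, the equations $\mu_l=0$ involve disjoint sets of variables $(A_l,I_{l+1},J_l)$.

Consider one such equation, and write $p=p^{(l)}$, $p'=p^{(l+1)}$. The map $A\mapsto B_{l+1}A-AB_l$ has rank $n_ln_{l+1}-\sum_ip_ip'_i$. By the trace pairing, $I_{l+1}J_l$ lies in its image exactly when
$$\mathrm{tr}(J_l\,\phi\, I_{l+1})=0\quad\text{for all }\phi:V_{l+1}\to V_l\text{ commuting with }B .$$

Order the Jordan blocks by decreasing size. Keep only those $\phi$ that map the $c$-th block of $V_{l+1}$ to the $c$-th block of $V_l$ and kill the other blocks. If the smaller of the two blocks has size $h$, these give, in Jordan bases, the $h$ equations
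$$\sum_{s+t=e}\mathsf i_s\cdot\mathsf j_t=0,\qquad e=0,\dots,h-1,$$
where $\mathsf i_s$ are rows of $I_{l+1}$ and $\mathsf j_t$ are columns of $J_l$.

For $r_{l+1}=1$ these say that a product of two polynomials vanishes to order $h$, a condition of codimension $h$. For larger $r_{l+1}$ the codimension is at least $h$, as one sees by restricting this cone to the first flavor component. Different blocks involve different variables, and the sum of the numbers $h$ is $\sum_i\min(p_i,p'_i)$.

The total codimension therefore exceeds $\dim\mathcal R+\sum_l n_l$ by at least
$$\sum_{l,i}p^{(l)}_i\big(p^{(l)}_i-1\big)-\sum_{l<L}\sum_i\Big[p^{(l)}_ip^{(l+1)}_i-\min\big(p^{(l)}_i,p^{(l+1)}_i\big)\Big].$$
For integers $0\le s\le t$ we have
$$s(s-1)+t(t-1)-2(st-s)=(t-s)(t-s-1)\ge0 .$$
Each node has at most two neighbours, so the excess is nonnegative. This proves the claim.

It follows that $\mathcal K$ resolves $\mathbb C[X]$, and that $\mathbb C[X]$ is free over the polynomial ring generated by the characteristic coefficients. In particular, the product $\delta$ of the resultants of neighbouring characteristic polynomials is not a zero divisor.

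Where $\delta\ne0$, the equations $\mu_l=0$ determine the $A_l$ uniquely. Hence $\mathbb C[X]$ embeds in $\mathbb C[B,I,J][\delta^{-1}]$, which is a domain. Each $\rho_\gamma$ is a nonzero polynomial in $B,I,J$, as one sees by taking the $B_l$ diagonal and all entries generic. ∎
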